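# Resonator-Mediated Gates for Floating-Electron Spin Qubits beyond the Square-Root Cooperativity Limit

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This chapter reviews the limit that loss places on resonator-mediated gates and states how it is overcome here.

Tian's thesis [1] develops resonator-based readout for floating electrons. From a measured NbTiN resonator, it predicts a two-qubit gate fidelity of 99.9% for electron spins on solid neon. We improve the error law behind that prediction. The law is that of the dispersive iSWAP gate [2],

$$
1-F=\frac{2\pi}{5g_s}\left(2\gamma'\beta+\frac{\kappa}{\beta}\right)\ \ge\ \frac{4\sqrt2\,\pi}{5\sqrt C}\approx\frac{3.55}{\sqrt C},
\qquad C=\frac{g_s^2}{\gamma'\kappa}. \tag{1}
$$

Here $F$ is the average gate fidelity, $g_s$ the spin–photon coupling, $\gamma'$ the spin loss rate, $\kappa$ the resonator loss rate, and $\beta g_s$ the detuning. A fidelity of 99.9% corresponds to a cooperativity $C\approx10^7$.

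Later work on neon has raised the projected single-qubit fidelity [3] and examined short-range Coulomb gates [4]. For resonator-mediated gates, the $C^{-1/2}$ law is common to many platforms [5], and recent deterministic protocols such as Ref. [6] retain it.

Three ways around this law are known, and each has a cost.

- **A second memory.** Sørensen and Mølmer [5] reach an error of order $\ln C/C$ by gate teleportation. Each emitter must hold a second long-lived qubit, with error-free gates between the two. A trapped electron has only one long-lived qubit. Adding electrons does not supply those gates if they must also pass through the resonator.
- **Heralding.** The gate of Ref. [7] has a very small conditional error, but fails with probability of order $C^{-1/2}$.
- **A squeezed bath.** Squeezed input fields suppress the effect of loss through the ports where they are injected [8–10]. They do not reach internal loss. Parametric driving alone also amplifies the noise of the mode [11].

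We give a deterministic controlled-Z (CZ) gate with error $O(\ln^3C/C)$ that needs none of these resources. It uses two bare spins and one resonator, with single-spin pulses, a parametric pump, and homodyne detection of any nonzero efficiency. We also prove that no protocol has an error below a constant times $1/C$. To our knowledge, neither result was known for bare qubits.

The construction borrows from repeat-until-success gates [12], conditional displacements of a bus mode [13], the rounding of small displacement errors [14], and quantum signal processing [15–17]. The new element is the gate of Eq. (4) and its tolerance of photon loss.

The improvement is in the scaling. It does not raise the fidelity of the present device of Ref. [1], as Sec. 3.6 explains.

## 2 Setup

This chapter specifies the model. It is the effective spin–resonator model behind Eq. (1), with a pump and a detector added.

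We set $\hbar=1$ and write the resonator mode as $a=(x+ip)/\sqrt2$. Spins A and B have Pauli operators $X_j,Y_j,Z_j$ and lowering operators $\sigma_j$. On resonance, the Jaynes–Cummings Hamiltonian with a degenerate parametric pump is

$$
H=\sum_{j=A,B}\left[\frac{g_j(t)}{\sqrt2}\,(X_jx-Y_jp)+H_j(t)\right]+\frac{\lambda(t)}{2}(xp+px). \tag{2}
$$

The terms $H_j$ generate single-spin rotations. The pump obeys $|\lambda(t)|\le\lambda$, with $\lambda\ge2\kappa$. Kinetic inductance provides such a pump in NbTiN resonators [18].

As in Ref. [1], a tunable spin–charge mixing $\Lambda_j\le1$ sets both the coupling, $g_j=\Lambda_jg_c$, and the spin loss rate, $\gamma'_j=\Lambda_j^2\gamma_c$. Here $g_c$ and $\gamma_c$ are the corresponding charge rates. Thus

$$
\gamma_j'=\frac{g_j^2}{C\kappa},\qquad C=\frac{g_c^2}{\gamma_c\kappa}. \tag{3}
$$

Each spin has the dissipator $\gamma_1\mathcal D[\sigma]+\tfrac12\gamma_\phi\mathcal D[Z]$, where $\gamma_1/2+\gamma_\phi=\gamma'$ and $\mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}$. We omit the intrinsic spin loss, which is also omitted when Eq. (1) is written in terms of $g_c$ and $\gamma_c$.

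The resonator decays into vacuum through $\kappa\mathcal D[a]$ at all times. A fraction $\eta>0$ of the emitted field reaches a homodyne detector.

Sections 3.2 and 3.3 treat single-spin rotations as instantaneous. Section 3.4 removes this idealization.

## 3 Results and Discussions

### 3.1 A displacement measurement that applies a gate

Fix a length $\alpha>0$. Let each spin rotate by an angle that is periodic in $p$, with the two angles a quarter period apart:

$$
V=e^{iZ_A\cos\alpha p}\;e^{iZ_B\sin\alpha p}.
$$

For eigenvalues $z_A,z_B=\pm1$,

$$
z_A\cos q+z_B\sin q=\sqrt2\cos(q-\varphi),\qquad e^{i\varphi}=\frac{z_A+iz_B}{\sqrt2}.
$$

The amplitude $\sqrt2$ is the same for all four spin states. The Jacobi–Anger expansion therefore gives

$$
V=\sum_{k\in\mathbb Z}i^kJ_k(\sqrt2)\;G^k\,e^{-ik\alpha p},
\qquad G=\frac{Z_A+iZ_B}{\sqrt2}, \tag{4}
$$

where $J_k$ is a Bessel function. The operator $G$ is unitary. With $S=\mathrm{diag}(1,i)$,

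$$
G=e^{i\pi/4}\,(S\otimes S^\dagger)\,\mathrm{CZ},\qquad G^2=iZ_AZ_B .
$$

The factor $e^{-ik\alpha p}$ shifts $x$ by $k\alpha$. If $x$ is initially sharp, measuring it returns an integer $k$ and applies $G^k$ to the spins. The outcome probability $J_k(\sqrt2)^2$ is independent of the spin state.

An odd $k$ gives CZ up to known single-spin gates. An even $k$ gives a known Pauli operator, so the attempt can be repeated without harm. The probability of an even outcome is

$$
P_{\rm even}=\tfrac12\left[1+J_0(2\sqrt2)\right]=0.4017\ldots \tag{5}
$$

The entangling angle does not depend on $\alpha$. We can therefore make $\alpha$ small, which weakens both the coupling required and the effect of noise in $p$. Noise in $x$ matters only if it causes $k$ to be rounded incorrectly.

### 3.2 Pulse sequence

The periodic rotations can be built from the linear coupling in Eq. (2). For an integer $d\ge1$, define

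$$
\tau_d=2\sum_{l>d}\frac{2^{-l}}{l!}.
$$

Appendix A constructs fixed rotations $R_0,\dots,R_{2d}$ such that

$$
\left\|R_0e^{iqY/2}R_1\cdots e^{iqY/2}R_{2d}-e^{iZ\cos q}\right\|\le2\sqrt{\tau_d}
\quad\text{for all real }q. \tag{6}
$$

The same holds with $\sin q$ in place of $\cos q$.

Choose a squeezing parameter $0<s\le\tfrac12$, an interaction time $T=\theta/\kappa$, and a rounding margin $\zeta>0$. Set

$$
v=\frac\theta2+s+\frac\kappa\lambda,\qquad \alpha=2\zeta\sqrt v . \tag{7}
$$

One round has four steps. The spins are coupled to the resonator only in the second.

1. **Squeeze.** Starting from vacuum, apply $\lambda(t)=-\lambda$ for a time $t_1$ with $e^{-2\lambda t_1}=2s$.
2. **Interact.** Set $\lambda(t)=\kappa/2$ and $g_j=\sqrt2\,u$, where $u=d\alpha/T$. A rapid train of $Y$ pulses removes the $Xx$ term and leaves $-uY_jp$. Divide $T$ into $2d$ equal intervals and insert the rotations of Eq. (6). Spin A runs the cosine sequence while spin B runs the sine sequence.
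3. **Measure.** Amplify $x$ with $\lambda(t)=\lambda$, then let the resonator empty into the detector. Round the estimate of $x/\alpha$ to the nearest integer $k$.
4. **Correct.** Apply the single-spin correction for $G^k$. Stop if $k$ is odd.

Each round is also twirled [19]. A uniformly random two-spin Pauli operator $P$ is applied before it. The Pauli operator $G^kPG^{-k}$ is applied just before the correction.

At most $M$ rounds are run, and about 1.7 are needed on average. No run is discarded. A run that ends without an odd outcome counts as an error.

### 3.3 Gate fidelity

**Result 1.** *Define*

$$
b=\sqrt{5\,\mathrm{erfc}(\zeta/\sqrt2)}+\sqrt{8\tau_d}+d\alpha\sqrt{\frac\theta2+\frac{\theta^2}{6s}} . \tag{8}
$$

*If $b\le0.01$ and the coupling in step 2 does not exceed $g_c$, the protocol implements CZ with*

$$
1-F\le1.4\left(b^2+\frac{4d^2\alpha^2}{C\theta}\right)+0.42^{M}. \tag{9}
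$$

The three terms of $b$ come from incorrect rounding, the finite pulse sequence, and noise in $p$. The second term in the parentheses comes from spin loss. The proof is in Appendix B.

To obtain the scaling, take $\theta=C^{-1/2}$, $s=\theta/4$, $\zeta^2=2\ln C$ and $M=\lceil1.2\ln C\rceil$. Let $d$ be the smallest integer with $\tau_d\le1/C$, so that $d=O(\ln C/\ln\ln C)$. Then

$$
1-F=O\!\left[\frac{\ln^3C}{(\ln\ln C)^2}\left(\frac1C+\frac{\kappa}{\lambda\sqrt C}\right)\right]. \tag{10}
$$

For $\lambda=\kappa\sqrt C$, the error is $O(\ln^3C/C)$. At fixed $\kappa/\gamma_c$, this pump rate is of order $g_c$. The required mixing, $\Lambda^2=14d^2\zeta^2\kappa/(\gamma_c\sqrt C)$, tends to zero.

With these values of $\theta$, $s$ and $\lambda$, Eq. (9) becomes

$$
1-F\le1.4\left[\left(\sqrt{5\,\mathrm{erfc}(\zeta/\sqrt2)}+\sqrt{8\tau_d}+\frac{7d\zeta}{\sqrt{6C}}\right)^2+\frac{28d^2\zeta^2}{C}\right]+0.42^M. \tag{11}
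$$

**Table 1.** The bound of Eq. (11) for $M=30$, compared with the optimum of Eq. (1). The mixing is given for $\kappa=\gamma_c$.

| $C$ | $d$ | $\zeta$ | $\Lambda$ | CZ, Eq. (11) | iSWAP, Eq. (1) |
|---|---|---|---|---|---|
| $10^{9}$ | 7 | 5.5 | 0.81 | $9.6\times10^{-5}$ | $1.1\times10^{-4}$ |
| $10^{10}$ | 8 | 5.5 | 0.52 | $1.4\times10^{-5}$ | $3.6\times10^{-5}$ |
| $10^{12}$ | 10 | 6.5 | 0.24 | $2.4\times10^{-7}$ | $3.6\times10^{-6}$ |

An iSWAP requires two CZ gates and an arbitrary two-qubit gate requires at most three. Equation (10) therefore holds for every two-qubit gate.

### 3.4 Finite pulse speed

The advantage does not depend on instantaneous pulses. Suppose that rotations are driven by electric dipole spin resonance, at angular Rabi frequency $\Lambda\Omega_c$ and with loss rate $\Lambda^2\gamma_c$. As in Ref. [1], a spin is decoupled from the resonator while it is rotated. We also drop the train of $Y$ pulses, so the full Jaynes–Cummings interaction acts in step 2.

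**Result 2.** *At fixed $\Omega_c/g_c$ and $\kappa/\gamma_c$, the protocol with $\theta=C^{-1/3}$, $s=\theta/4$ and $\lambda=\kappa/\theta$ achieves*

$$
1-F=O\!\left(C^{-2/3}\ln^6C\right). \tag{12}
$$

*The pump rate, the spin–photon couplings and the spin Rabi frequencies are all $o(g_c)$.*

The proof is in Appendix B.4.

### 3.5 Lower bound

We now allow far more than the protocol uses. Let R denote the resonator, spin B, the detected field, and any number of noiseless ancillas and classical records. Any operation may be applied to R.

Spin A undergoes arbitrary instantaneous rotations and interacts with R through Eq. (2). Its rotations, its coupling and the duration of the protocol may depend on earlier measurement results. We retain only two imperfections: the undetected resonator loss $(1-\eta)\kappa$, and the relaxation of spin A at rate $\gamma_1=2\gamma'_A$.

**Result 3.** *For $C\ge1$, every such implementation of CZ satisfies*

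$$
1-F\ge\frac{1-\eta}{1250\,C}. \tag{13}
$$

The proof is in Appendix C. For a relaxation-limited spin with fast control and fixed $0<\eta<1$, Results 1 and 3 show that the optimal error is $C^{-1+o(1)}$. Even perfect error correction in the resonator cannot improve this exponent.

### 3.6 Discussion

At the value $C\approx10^7$ of Ref. [1], the dispersive gate remains the better choice. With $\lambda=\kappa\sqrt C$, our bound overtakes Eq. (1) near $C=10^9$.

Faster resonator control lowers this crossover. Take $d=7$, $\zeta=5$ and $s=\kappa/\lambda=\theta^{3/2}$, and let $\theta\to0$ and $M\to\infty$. This limit requires $\kappa/g_c\to0$ at fixed $C$. Equation (9) then gives

$$
1-F\le1.3\times10^{-5}+\frac{1.4\times10^4}{C},
$$

which is below Eq. (1) at $C=2\times10^7$.

The control requirements are severe. The row $C=10^{10}$ of Table 1 uses about 50 dB of intracavity squeezing and about $5\times10^4$ photons. A device would need to keep both the resonator and the charge response linear at that occupation. Our model does not include Kerr terms, pump phase noise or real charge excitation.

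Emptying the resonator takes a time $O(\kappa^{-1}\ln C)$ per round. Intrinsic spin loss during this time would add to the error.

Within the model, however, the $C^{-1/2}$ law is not a limit, even with no spare qubit and with almost all photon loss undetected. It remains open whether the logarithms in Eq. (10) can be removed, and whether the law can be beaten without measurement.

## 4 Summary

We studied two bare spins coupled through one lossy resonator, with the following results.

1. **(I) Gate.** A squeezed resonator, single-spin pulses and inefficient homodyne detection give a deterministic CZ gate with error $O(\ln^3C/C)$. The gate used in Ref. [1] has error at least $3.55/\sqrt C$.
2. **(II) Finite control.** With noisy pulses of finite speed, the error is $O(C^{-2/3}\ln^6C)$.
3. **(III) Optimality.** With spin relaxation, every protocol has error at least $(1-\eta)/(1250C)$. The exponent in (I) is therefore optimal.

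## Appendix A: Synthesis of the periodic rotation

This appendix proves Eq. (6), following the methods of Refs. [15, 16]. We use the identity

$$
\|U-U'\|^2=2-\mathrm{tr}(U^\dagger U'),\qquad U,U'\in SU(2). \tag{A1}
$$

**Approximation.** Define

$$
f(q)=\frac1{1+\tau_d}\sum_{|l|\le d}i^lJ_l(1)e^{ilq}.
$$

Since $|J_l(1)|\le2^{-|l|}/|l|!$, the sum differs from $e^{i\cos q}$ by at most $\tau_d$. Hence $|f|\le1$ and $\mathrm{Re}(fe^{-i\cos q})\ge1-2\tau_d$.

The trigonometric polynomial $1-|f|^2$ is nonnegative and has degree at most $2d$. By the Fejér–Riesz theorem it equals $|h|^2$ for some $h$ with harmonics between $-d$ and $d$. Then

$$
W(q)=\begin{pmatrix}f&-h^*\\h&f^*\end{pmatrix}\in SU(2),
$$

and Eq. (A1) gives $\|W-e^{iZ\cos q}\|^2\le4\tau_d$.

**Factorization.** Put $w=e^{iq/2}$ and write $W=\sum_{|m|\le n}W_mw^m$, where $m\equiv n\pmod 2$ and initially $n=2d$.

Unitarity gives $W_nW_{-n}^\dagger=0$. The relation $W=YW^*Y$ shows that $W_n$ and $W_{-n}$ have equal rank. There is therefore a rank-one projector $\Pi$ with $W_n(1-\Pi)=0$ and $W_{-n}\Pi=0$.

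Multiplying $W$ on the right by $w^{-1}\Pi+w(1-\Pi)$ lowers $n$ by one and keeps the values in $SU(2)$. The inverse of this factor has the form $Re^{iqY/2}R^\dagger$. Repeating the step $2d$ times proves Eq. (6). For the sine sequence, factorize $W(q-\pi/2)$.

## Appendix B: Gate error

### B.1 Resonator noise

We keep the bath explicitly and use the interaction picture of the pumped, damped resonator. The quadratures obey

$$
dx=\left[\lambda(t)-\tfrac\kappa2\right]x\,dt+\sqrt\kappa\,d\mathsf X,\qquad
dp=-\left[\lambda(t)+\tfrac\kappa2\right]p\,dt+\sqrt\kappa\,d\mathsf P,
$$

with vacuum noise $\langle d\mathsf X^2\rangle=\langle d\mathsf P^2\rangle=dt/2$. Let $t=0$ be the start of step 2. Integrating through step 1 gives

$$
\mathrm{Var}\,x(0)\le s+\frac{\kappa}{4\lambda},\qquad \mathrm{Var}\,p(0)\le\frac1{4s}.
$$

In step 2, $dx=\sqrt\kappa\,d\mathsf X$ and $dp=-\kappa p\,dt+\sqrt\kappa\,d\mathsf P$. All the operators $p(t)$ commute, so they can be treated as a classical Gaussian process. This process satisfies

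$$
\left\langle[p(t)-p(0)]^2\right\rangle\le\frac{\kappa^2t^2}{4s}+\frac{\kappa t}2 . \tag{B1}
$$

Over the same step, the variance of $x$ grows by $\theta/2$.

In step 3, amplification adds an input-referred variance of at most $\kappa/(4\lambda-2\kappa)\le\kappa/(3\lambda)$. For an amplitude gain $\mu$, detection adds $(1-\eta)/(2\eta\mu^2)$. We choose $\mu$ so that this is at most $5\kappa/(12\lambda)$.

The measured estimate $y$ of $x$ is therefore Gaussian and centered, with

$$
\mathrm{Var}\,y\le v,\qquad [y,p(0)]=i . \tag{B2}
$$

We take the resonator to be empty after detection. The correction for a finite wait decays exponentially, and is below $C^{-2}$ after a time $O(\kappa^{-1}\ln C)$.

### B.2 One round without spin loss

Let $\Phi$ be the state in which each spin is maximally entangled with a reference qubit. Let $\psi$ be the pure state of the resonator and its bath, and put $\Psi=\Phi\otimes\psi$.

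Step 2 applies $U=U_A\otimes U_B$, where each factor is an $SU(2)$-valued functional of $p(t)$. We compare it with $V=V_A\otimes V_B$ evaluated at $p(0)$. Duhamel's formula and Eq. (6) give

$$
\|U_j-V_j\|\le2\sqrt{\tau_d}+u\int_0^T|p(t)-p(0)|\,dt .
$$

By Cauchy–Schwarz and Eq. (B1), the last term has mean square at most $d^2\alpha^2(\theta/4+\theta^2/12s)$.

Put $c_j=\tfrac12\mathrm{tr}(V_j^\dagger U_j)\in[-1,1]$. Then

$$
\|(U-V)\Psi\|^2=\langle2-2c_Ac_B\rangle\le\sum_j\langle2-2c_j\rangle=\sum_j\left\langle\|U_j-V_j\|^2\right\rangle .
$$

It follows that

$$
\|(U-V)\Psi\|\le\sqrt{8\tau_d}+d\alpha\sqrt{\frac\theta2+\frac{\theta^2}{6s}} . \tag{B3}
$$

Let $\Pi_k$ project onto $|y-k\alpha|<\alpha/2$, and define

$$
\Psi'=\sum_ki^kJ_k(\sqrt2)\;G^k\Phi\otimes\Pi_ke^{-ik\alpha p(0)}\psi .
$$

By Eqs. (7) and (B2), each $\Pi_k$ removes a probability of at most $\mathrm{erfc}(\zeta/\sqrt2)$.

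The values $|J_k(\sqrt2)|$ for $k=0,\dots,4$ are below $0.560$, $0.545$, $0.211$, $0.052$ and $0.010$. The terms with $k\ge5$ sum to less than $0.002$. Thus $\sum_{k\in\mathbb Z}|J_k(\sqrt2)|<\sqrt5$. Combining Eqs. (4) and (B3) with the triangle inequality gives

$$
\|U\Psi-\Psi'\|\le b .
$$

Now define the mutually orthogonal projectors $\mathcal P_k=G^k|\Phi\rangle\langle\Phi|G^{-k}\otimes\Pi_k$, and put $f_k^0=\|\mathcal P_kU\Psi\|^2$. The vector $\Psi'$ lies in the range of $\sum_k\mathcal P_k$. Hence

$$
\sum_kf_k^0\ge1-b^2,\qquad
\sum_{k\ \rm even}f_k^0\le\left(\sqrt{P_{\rm even}}+b\right)^2<0.415 . \tag{B4}
$$

### B.3 Spin loss and repetition

The $Y$ pulses average each spin dissipator to

$$
\tfrac14\gamma_1\left(\mathcal D[X]+\mathcal D[Y]\right)+\tfrac12\gamma_\phi\mathcal D[Z].
$$

This describes Pauli jumps at a state-independent total rate of at most $\gamma'$. The probability that neither spin jumps is therefore at least $e^{-\xi}$, where

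$$
\xi=2\gamma'T=\frac{4u^2T}{C\kappa}=\frac{4d^2\alpha^2}{C\theta}.
$$

Because $G$ is a Clifford gate, twirling turns the map for outcome $k$ into a weighted mixture of Pauli errors followed by $G^k$. Different rounds are then independent. The probability of outcome $k$ with no error is the weight of $G^k\Phi$ in that outcome, which is at least $f_k=e^{-\xi}f_k^0$.

Let $f_{\rm e}$ and $f_{\rm o}$ be the sums of $f_k$ over even and odd $k$. Equation (B4) gives $1-f_{\rm e}-f_{\rm o}\le b^2+\xi$ and $f_{\rm e}<0.415$. The entanglement fidelity $F_{\rm ent}$ of the complete gate satisfies

$$
F_{\rm ent}\ge f_{\rm o}\sum_{m=0}^{M-1}f_{\rm e}^m\ge1-\frac{b^2+\xi}{1-f_{\rm e}}-f_{\rm e}^M .
$$

For two qubits, $1-F=\tfrac45(1-F_{\rm ent})$ [20]. This proves Result 1.

### B.4 Finite pulse speed

Choose $d$, $\zeta$ and $M$ as in Sec. 3.3. Divide $T$ into $4d+1$ equal slots that alternate between rotation and coupling. Set the coupling so that $\int u\,dt=d\alpha\equiv\ell$. With the parameters of Result 2, $\ell^2=7d^2\zeta^2\theta$. Three estimates change.

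**Noise in $p$.** By Eq. (B1), its contribution to $b$ is $O(\ell\sqrt\theta)$.

**The $Xx$ term.** Let $U(t)$ be the evolution without this term. Since $[x(t),p(t')]=i$ for $t'\le t$, we have $\|[x(t),U(t)]\|\le2\ell$. Hence $\|x(t)U(t)\Psi\|\le\sqrt v+2\ell$. By Duhamel's formula, restoring the term for both spins adds at most $2\ell(\sqrt v+2\ell)$ to $b$.

**Spin loss.** Each $R_m$ consists of three equatorial rotations through angles of at most $\pi$. Fitting it into one slot requires $\Lambda=O(d/\Omega_cT)$. All the pulses together therefore contribute

$$
\int\gamma'dt=O\!\left(\frac{d^2\gamma_c}{\Omega_c^2T}\right)=O\!\left(\frac{d^2}{C\theta}\right).
$$

The coupling slots contribute $O(d^2\zeta^2/C)$. A spin dissipator changes the instrument of a round by $O(\int\gamma'dt)$ in diamond norm. It therefore changes the summed weights in Eq. (B4) by the same order.

The twirling and correction pulses lie outside step 2. They can be made slow enough that their loss is below $1/C$.

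The repetition argument of Appendix B.3 now gives

$$
1-F=O\!\left(d^4\zeta^4\theta^2+\frac{d^2}{C\theta}+\frac{d^2\zeta^2}{C}\right).
$$

Setting $\theta=C^{-1/3}$ yields Eq. (12). All control rates are $O(\kappa C^{1/3}\ln^2C)$, whereas $g_c$ is proportional to $\kappa\sqrt C$. This proves Result 2.

## Appendix C: Lower bound

The idea is that R cannot learn the state of spin A until A has been exposed to some relaxation. A relaxation event before that point cannot be corrected.

Put $\kappa_u=(1-\eta)\kappa$ and $C_u=C/(1-\eta)$. Entangle the spins maximally with references A′ and B′, and include B′ in R. Let $\epsilon=1-F_{\rm ent}$, and write $g=g_A$ and $\sigma=\sigma_A$.

Define the exposure $\int\gamma'_A\,dt$. Let $\rho_\xi$ be the state of A′AR when the process is frozen at exposure $\xi$, or at the end of the protocol if that comes first. The clock and all records belong to R. On every branch, the frozen process has $\int g^2dt/\kappa_u\le C_u\xi$.

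### C.1 Information available to R

The coupling and the undetected loss are

$$
H_0=g(a^\dagger\sigma+a\sigma^\dagger),\qquad L_0=\sqrt{\kappa_u}\,a .
$$

Compare them with a cascaded model [21] in which all other operations are unchanged:

$$
H_1=\tfrac12H_0,\qquad L_1=L_0-\frac{ig}{\sqrt{\kappa_u}}\,\sigma .
$$

For an operator $O$ on A′R, the Hamiltonian $H_1$ contributes

$$
\frac{ig}{2}\left(\sigma[a^\dagger,O]+\sigma^\dagger[a,O]\right)
$$

to the Heisenberg equation. The cross terms of the dissipator contribute the opposite amount. Spin A therefore has no effect on R in this model, and the state of A′R has the form $\tfrac12I\otimes\omega$.

Purify both processes, with states $\Psi_0$ and $\Psi_1$. Operations common to the two preserve their overlap. The two-sided master equation [22] gives

$$
\begin{aligned}
\frac{d}{dt}\langle\Psi_1|\Psi_0\rangle
&=\langle\Psi_1|\left[-i(H_0-H_1)+L_1^\dagger L_0-\tfrac12L_0^\dagger L_0-\tfrac12L_1^\dagger L_1\right]|\Psi_0\rangle\\
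&=-\langle\Psi_1|\frac{g^2}{2\kappa_u}\sigma^\dagger\sigma|\Psi_0\rangle .
\end{aligned}
$$

By Cauchy–Schwarz, the modulus is at most $\tfrac14(\langle g^2\rangle_0+\langle g^2\rangle_1)/\kappa_u$. Integration gives $|\langle\Psi_1|\Psi_0\rangle|\ge1-C_u\xi/2$. Hence

$$
\tfrac12\left\|\rho_\xi^{A'R}-\tfrac12I\otimes\omega\right\|_1\le\delta\equiv\sqrt{C_u\xi}. \tag{C1}
$$

### C.2 Damage from one relaxation event

Evolve the projector onto the target state backward through the rest of the protocol. Call the result $E$, and put $N=1-E$. Then $0\le E\le1$ and $\mathrm{tr}(N\rho_\xi)=\epsilon$. The protocol does not act on A′, so $\mathrm{tr}_{A'}E\le\tfrac12$.

Let subscripts $\downarrow$ and $\uparrow$ denote diagonal blocks for the ground and excited states of A. Equation (C1) gives $\mathrm{tr}[E_\downarrow(\rho_\downarrow+\rho_\uparrow)]\le\tfrac14+\delta$, so

$$
\mathrm{tr}[N_\downarrow(\rho_\downarrow+\rho_\uparrow)]\ge\tfrac34-\delta .
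$$

The pinching inequality $\rho_\xi\le2(\rho_\downarrow\oplus\rho_\uparrow)$ gives

$$
\mathrm{tr}(E_\downarrow\rho_\downarrow)+\mathrm{tr}(E_\uparrow\rho_\uparrow)\ge\tfrac12(1-\epsilon).
$$

Therefore $\mathrm{tr}(N_\downarrow\rho_\downarrow)\le\tfrac12(1+\epsilon)$. Subtracting this from the previous bound on $N_\downarrow$ gives

$$
\mathrm{tr}\left(N\sigma\rho_\xi\sigma^\dagger\right)=\mathrm{tr}(N_\downarrow\rho_\uparrow)\ge\tfrac14-\delta-\tfrac12\epsilon . \tag{C2}
$$

### C.3 Sum over relaxation events

Let $r$ be the probability that the protocol ends before reaching exposure $\xi$. The target state has $Z_{A'}X_{B'}X_B=+1$. The expectation of this operator, restricted to the ended branches, is therefore at least $r-2\epsilon$. It vanishes in the state $\tfrac12I\otimes\omega$, so Eq. (C1) implies

$$
r\le2\delta+2\epsilon .
$$

Let $\tilde\rho_\xi\le\rho_\xi$ be the part of the state in which the protocol is still running and A has not yet relaxed. Since $\gamma_1dt=2\,d\xi$, we have $\mathrm{tr}(\rho_\xi-\tilde\rho_\xi)\le r+2\xi$.

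Decompose the final state according to the first relaxation event. All terms are positive, so we may keep only events at exposure below some $\xi_0$. With Eq. (C2),

$$
\epsilon\ge2\int_0^{\xi_0}\mathrm{tr}\left(N\sigma\tilde\rho_\xi\sigma^\dagger\right)d\xi
\ge2\int_0^{\xi_0}\left(\tfrac14-3\sqrt{C_u\xi}-\tfrac52\epsilon-2\xi\right)d\xi .
$$

Choose $\xi_0=1/(144C_u)\le1/144$. Then

$$
\epsilon\ge2\xi_0\left(\tfrac1{12}-\tfrac52\epsilon-\xi_0\right),
$$

which gives $\epsilon\ge22\xi_0/149>1/(1000C_u)$. Multiplying by $4/5$ proves Result 3.
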